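\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The Zakharov-Mikhailov Multiform from a Single Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Sleigh, Nijhoff and Caudrelier that the Zakharov-Mikhailov (ZM) Lagrangians of a Lax triplet form a Lagrangian multiform. One first variation formula gives both the multiform Euler-Lagrange equations and the closure relation: when one component is varied by a shift in the remaining direction, its two boundary terms are, on solutions and up to sign, the other two components. The exterior derivative of the multiform is never expanded, and neither a partial fraction identity nor the classical Yang-Baxter equation is used. The variational principle for the Lax pair follows as a special case.
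\end{abstract}

\section{Introduction}

Many integrable field theories in $1+1$ dimensions have two descriptions, one by a Lax pair and one by an action principle. Zakharov and Mikhailov \cite{ZM} connected the two by finding a Lagrangian for the zero-curvature condition of a rational Lax pair. An integrable equation also belongs to a family of compatible equations in further independent variables. Lobb and Nijhoff \cite{LN} proposed to describe such a family by a \emph{Lagrangian multiform}, in this case a 2-form $\mathsf L$ whose action is stationary on all surfaces at once and which obeys the \emph{closure relation} $\dd\mathsf L=0$ on solutions. The main theorem of Sleigh, Nijhoff and Caudrelier \cite[Section 2.4]{SNC} (see also \cite{Sleigh}) states that the three ZM Lagrangians of a Lax triplet are the components of such a form.\\

\noindent Most of the work in that theorem lies in the closure relation. In \cite[Appendix B]{SNC} all three components are differentiated, the equations of motion are substituted in several rounds, and the resulting cubic terms are cancelled by the identity
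\begin{equation}\label{pf}
\frac1{(b-a)(c-a)}+\frac1{(c-b)(a-b)}+\frac1{(a-c)(b-c)}=0 .
\end{equation}
The closure proof for the related AKNS multiform in \cite{CS} ends with the same identity. Caudrelier, Stoppato and Vicedo \cite{CSV} recovered the ZM multiform from a much more general construction, and derived its closure from the classical Yang-Baxter equation, which reduces to \eqref{pf} for the rational $r$-matrix. Another established method is to compute $\dd\mathsf L$ for arbitrary fields and factorise it as a ``double zero'' on the equations of motion \cite{SNC2,CDS,VV}.\\

\noindent The proof below needs none of these computations. We vary one component, as one must in any case to find the Euler-Lagrange (EL) equations, and read the closure relation off the same formula. Taking a translation as the variation goes back to Noether. In multiform theory, translation in an additional direction was used in \cite[Section 3]{SNC2}, following \cite{PS}, to construct a multiform from a variational symmetry known in advance. For 1-forms, Caudrelier and Harland \cite{CH} obtained the EL equations and closure from a single variational principle. The observation added here, which we have not found in the literature, is that the Lagrange multipliers in the ZM multiform identify two of its components with the boundary terms of the third. There is then no symmetry to verify.

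\section{The Multiform of a Lax Triplet}

\subsection{First Order Lagrangian 2-Forms}

All fields are smooth $N\times N$ matrix functions on an open subset of $\mathbb R^3$ with coordinates $\xi,\eta,\nu$, and $D_\xi,D_\eta,D_\nu$ denote total derivatives. Consider a 2-form
\begin{equation}\label{form}
\mathsf L=\Lag_{(\xi\eta)}\,\dd\xi\wedge\dd\eta+\Lag_{(\eta\nu)}\,\dd\eta\wedge\dd\nu+\Lag_{(\nu\xi)}\,\dd\nu\wedge\dd\xi
\end{equation}
whose components depend on the fields and their first derivatives. In the first order form used in \cite[Section 2.4]{SNC} (cf.\ \cite{SV}), its \textbf{multiform EL equations} are
\begin{subequations}\label{EL}
\begin{gather}
\frac{\delta\Lag_{(\xi\eta)}}{\delta u}:=\frac{\partial\Lag_{(\xi\eta)}}{\partial u}-D_\xi\frac{\partial\Lag_{(\xi\eta)}}{\partial u_\xi}-D_\eta\frac{\partial\Lag_{(\xi\eta)}}{\partial u_\eta}=0,\label{ELa}\\[1ex]
\frac{\partial\Lag_{(\xi\eta)}}{\partial u_\nu}=0,\qquad
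\frac{\partial\Lag_{(\xi\eta)}}{\partial u_\eta}+\frac{\partial\Lag_{(\nu\xi)}}{\partial u_\nu}=0,\label{ELb}
\end{gather}
\end{subequations}
for every field $u$ and every cyclic permutation of $\xi,\eta,\nu$. Derivatives with respect to matrices are defined through the pairing $\tr(XY)$. The \textbf{closure relation} $\dd\mathsf L=0$ reads
\begin{equation}\label{closure}
D_\nu\Lag_{(\xi\eta)}+D_\xi\Lag_{(\eta\nu)}+D_\eta\Lag_{(\nu\xi)}=0 .
\end{equation}

\subsection{The ZM Lagrangian and its First Variation}

Fix distinct complex numbers $a_i$, $b_j$, $c_k$, where $1\le i\le N_1$, $1\le j\le N_2$ and $1\le k\le N_3$. The fields are invertible matrices $\varphi^i,\psi^j,\chi^k$ and arbitrary matrices $\bar U^i,\bar V^j,\bar W^k$. They determine the residues
\begin{equation}
U^i=\varphi^i\bar U^i(\varphi^i)^{-1},\qquad V^j=\psi^j\bar V^j(\psi^j)^{-1},\qquad W^k=\chi^k\bar W^k(\chi^k)^{-1}
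\end{equation}
of the Lax triplet
\begin{equation}\label{triplet}
U(\lambda)=\sum_i\frac{U^i}{\lambda-a_i},\qquad V(\lambda)=\sum_j\frac{V^j}{\lambda-b_j},\qquad W(\lambda)=\sum_k\frac{W^k}{\lambda-c_k}.
\end{equation}
As in \cite{SNC}, the matrices $\bar U^i$, $\bar V^j$, $\bar W^k$ depend only on $\xi$, $\eta$, $\nu$ respectively, and they are included among the fields $u$ in \eqref{EL}. The ZM Lagrangian is
\begin{equation}\label{ZM}
\Lag_{(\xi\eta)}=\tr\bigg\{\sum_i(\varphi^i)^{-1}\varphi^i_\eta\bar U^i-\sum_j(\psi^j)^{-1}\psi^j_\xi\bar V^j-\sum_{i,j}\frac{U^iV^j}{a_i-b_j}\bigg\}.
\end{equation}
The \textbf{ZM multiform} is the 2-form \eqref{form} in which $\Lag_{(\eta\nu)}$ and $\Lag_{(\nu\xi)}$ are obtained from \eqref{ZM} by the cyclic permutation
\begin{equation}\label{cyc}
(\xi,\varphi^i,\bar U^i,a_i)\to(\eta,\psi^j,\bar V^j,b_j)\to(\nu,\chi^k,\bar W^k,c_k)\to(\xi,\varphi^i,\bar U^i,a_i).
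\end{equation}

\noindent We now carry out the one calculation that the proof requires. Take an unrestricted variation of the fields, and write $\delta\varphi^i=\alpha^i\varphi^i$ and $\delta\psi^j=\beta^j\psi^j$. By the product rule,
\[
\delta\big((\varphi^i)^{-1}\varphi^i_\eta\big)=(\varphi^i)^{-1}\alpha^i_\eta\varphi^i,\qquad
\delta U^i=\varphi^i\,\delta\bar U^i(\varphi^i)^{-1}+[\alpha^i,U^i].
\]
The part of \eqref{ZM} containing $\varphi^i$ and $\bar U^i$ is $\tr\{(\varphi^i)^{-1}\varphi^i_\eta\bar U^i-U^iV(a_i)\}$. The variation of these two fields therefore contributes
\[
\tr\Big\{\delta\bar U^i(\varphi^i)^{-1}\big(\varphi^i_\eta-V(a_i)\varphi^i\big)+\alpha^i_\eta U^i-\alpha^i[U^i,V(a_i)]\Big\}.
\]
The part containing $\psi^j$ and $\bar V^j$ is $-\tr\{(\psi^j)^{-1}\psi^j_\xi\bar V^j-V^jU(b_j)\}$, which has the same form with the opposite sign. Adding the contributions and moving the derivatives off $\alpha^i$ and $\beta^j$ gives
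\begin{equation}\label{var}
\begin{split}
\delta\Lag_{(\xi\eta)}={}&\sum_i\tr\Big\{\delta\bar U^i(\varphi^i)^{-1}\big(\varphi^i_\eta-V(a_i)\varphi^i\big)-\alpha^i\big(U^i_\eta+[U^i,V(a_i)]\big)\Big\}\\
&-\sum_j\tr\Big\{\delta\bar V^j(\psi^j)^{-1}\big(\psi^j_\xi-U(b_j)\psi^j\big)-\beta^j\big(V^j_\xi+[V^j,U(b_j)]\big)\Big\}\\
&+D_\eta\sum_i\tr(\alpha^iU^i)-D_\xi\sum_j\tr(\beta^jV^j).
\end{split}
\end{equation}

\subsection{Equations of Motion and Closure}

\begin{theorem}[Sleigh, Nijhoff and Caudrelier]\label{main}
The multiform EL equations of the ZM multiform consist of the auxiliary equations
\begin{equation}\label{aux}
\begin{aligned}
\varphi^i_\eta&=V(a_i)\varphi^i,&\qquad \psi^j_\xi&=U(b_j)\psi^j,\\
\psi^j_\nu&=W(b_j)\psi^j,& \chi^k_\eta&=V(c_k)\chi^k,\\
\chi^k_\xi&=U(c_k)\chi^k,& \varphi^i_\nu&=W(a_i)\varphi^i,
\end{aligned}
\end{equation}
and their consequences, the ZM equations
\begin{equation}\label{eom}
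\begin{aligned}
U^i_\eta+[U^i,V(a_i)]&=0,&\qquad V^j_\xi+[V^j,U(b_j)]&=0,\\
V^j_\nu+[V^j,W(b_j)]&=0,& W^k_\eta+[W^k,V(c_k)]&=0,\\
W^k_\xi+[W^k,U(c_k)]&=0,& U^i_\nu+[U^i,W(a_i)]&=0.
\end{aligned}
\end{equation}
Every solution of the multiform EL equations satisfies $\dd\mathsf L=0$.
\end{theorem}

\begin{proof}
\emph{The EL equations.} Equations \eqref{ELa} say that the coefficients of $\delta\bar U^i$, $\delta\bar V^j$, $\alpha^i$ and $\beta^j$ in the first two lines of \eqref{var} vanish. This gives the first rows of \eqref{aux} and \eqref{eom}, and \eqref{cyc} gives the other rows. Equations \eqref{ELb} hold identically. Indeed, \eqref{ZM} contains no $\nu$ derivative, and the two terms of the second equation are zero unless $u=\varphi^i$, when they are $\bar U^i(\varphi^i)^{-1}$ and $-\bar U^i(\varphi^i)^{-1}$. Finally, $\bar U^i_\eta=0$ gives $U^i_\eta=[\varphi^i_\eta(\varphi^i)^{-1},U^i]$, and likewise in the other five cases, so \eqref{aux} implies \eqref{eom}.\\

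\noindent\emph{Closure.} Vary a solution by shifting $\nu$. Then $\delta=D_\nu$, so that $\alpha^i=\varphi^i_\nu(\varphi^i)^{-1}$ and $\beta^j=\psi^j_\nu(\psi^j)^{-1}$. Only the last line of \eqref{var} survives:
\begin{equation}\label{shift}
D_\nu\Lag_{(\xi\eta)}=D_\eta\sum_i\tr(\alpha^iU^i)-D_\xi\sum_j\tr(\beta^jV^j).
\end{equation}
With the terms in $\bar W^k$ collected, the definitions of the other two components read
\begin{equation}\label{mult}
\begin{aligned}
\Lag_{(\nu\xi)}&=-\sum_i\tr(\alpha^iU^i)+\sum_k\tr\Big\{\bar W^k(\chi^k)^{-1}\big(\chi^k_\xi-U(c_k)\chi^k\big)\Big\},\\
\Lag_{(\eta\nu)}&=\phantom{-}\sum_j\tr(\beta^jV^j)-\sum_k\tr\Big\{\bar W^k(\chi^k)^{-1}\big(\chi^k_\eta-V(c_k)\chi^k\big)\Big\}.
\end{aligned}
\end{equation}
The $\bar W^k$ are thus Lagrange multipliers, and both sums over $k$ vanish everywhere by \eqref{aux}. Hence \eqref{shift} says that $D_\nu\Lag_{(\xi\eta)}=-D_\eta\Lag_{(\nu\xi)}-D_\xi\Lag_{(\eta\nu)}$, which is \eqref{closure}.
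\end{proof}

\noindent The remarks that follow are not needed for the proof.

\begin{remark}
The variational meaning of \eqref{EL} can also be seen from \eqref{var}, without the general theory of multiform EL equations. For any variation of a solution, with $\delta\chi^k=\gamma^k\chi^k$, formula \eqref{var} and its cyclic images give
\[
\delta\mathsf L=-\dd\Big(\sum_i\tr(\alpha^iU^i)\,\dd\xi+\sum_j\tr(\beta^jV^j)\,\dd\eta+\sum_k\tr(\gamma^kW^k)\,\dd\nu\Big).
\]
By Stokes' theorem, $\int_\sigma\mathsf L$ is stationary on every compact oriented surface $\sigma$, under all variations that vanish on $\partial\sigma$. Conversely, stationarity on discs parallel to the coordinate planes gives \eqref{ELa}, while \eqref{ELb} always holds.
\end{remark}

\begin{remark}\label{flat}
Identity \eqref{pf} is not used even implicitly. The proof remains valid if $1/(a_i-b_j)$, $1/(b_j-c_k)$ and $1/(c_k-a_i)$ are replaced by arbitrary constants, and the fractions with reversed differences by their negatives. The special values matter for a different question, the compatibility of \eqref{aux}. With these values, the rational function
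\[
F(\lambda)=U_\eta(\lambda)-V_\xi(\lambda)+[U(\lambda),V(\lambda)]
\]
vanishes at infinity and has at most simple poles. Up to sign, its residues are the expressions in the first row of \eqref{eom}, so that row is equivalent to the zero-curvature condition $F\equiv0$. Cross-differentiation of the two equations for $\chi^k$ gives $F(c_k)\chi^k=0$, and so imposes no new constraint. The same applies to $\varphi^i$ and $\psi^j$.
\end{remark}

\begin{remark}
Like the theorem in \cite{SNC}, Theorem \ref{main} is stated in the gauge where the Lax matrices vanish at $\lambda=\infty$. Substituting $g^{-1}\varphi^i$, $g^{-1}\psi^j$, $g^{-1}\chi^k$ for $\varphi^i$, $\psi^j$, $\chi^k$ in \eqref{ZM}, \eqref{aux} and \eqref{eom} gives the version in which the matrices \eqref{triplet} have the additional terms $g_\xi g^{-1}$, $g_\eta g^{-1}$, $g_\nu g^{-1}$.
\end{remark}

\begin{remark}
The computation in \cite[Appendix B]{SNC} uses only \eqref{eom}, which is weaker than the full set of multiform EL equations. Appendix \ref{app} shows that closure under this weaker hypothesis also follows from \eqref{shift} and \eqref{mult}.
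\end{remark}

\subsection{The Variational Principle for the Lax Pair}

The Lagrangian for a Lax pair found in \cite[Section 2.5]{SNC} is the case in which $W$ has a single pole, placed at the spectral parameter. Take $N_3=1$ and $c_1=\lambda$, distinct from all $a_i$ and $b_j$, and drop the index $k$.

\begin{theorem}[Sleigh, Nijhoff and Caudrelier]
If $\bar W$ is set to zero in the multiform EL equations, then $\varphi^i$, $\psi^j$, $U$ and $V$ are independent of $\nu$. The equations that remain are the auxiliary problem
\begin{equation}\label{Lax}
\chi_\xi=U(\lambda)\chi,\qquad \chi_\eta=V(\lambda)\chi,
\end{equation}
the first row of \eqref{aux}, and the compatibility conditions in the first row of \eqref{eom}.
\end{theorem}

\begin{proof}
Since $W=0$, the last two rows of \eqref{aux} become \eqref{Lax} together with $\varphi^i_\nu=\psi^j_\nu=0$. The last two rows of \eqref{eom} become $U^i_\nu=V^j_\nu=0$. The first rows do not contain $\bar W$.
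\end{proof}

\section{Conclusion}

Both assertions of the theorem of \cite{SNC} are contained in the first variation \eqref{var} of one ZM Lagrangian. Its interior terms give the equations of motion, and its boundary terms, for a shift in the third direction, give the closure relation. The argument also proves closure for a Lax multiplet with any number of independent variables, since each coefficient of $\dd\mathsf L$ involves only three of them.

\appendix

\section{Closure on the ZM Equations Alone}\label{app}

Suppose that $\bar U^i(\xi)$, $\bar V^j(\eta)$ and $\bar W^k(\nu)$ are prescribed rather than varied, as in \cite{ZM}, so that only \eqref{eom} is assumed. Equation \eqref{shift} still follows from \eqref{var}, because $\bar U^i_\nu=\bar V^j_\nu=0$. Put
\[
A^k=(\chi^k)^{-1}\big(U(c_k)\chi^k-\chi^k_\xi\big),\qquad B^k=(\chi^k)^{-1}\big(V(c_k)\chi^k-\chi^k_\eta\big).
\]
This pair is a gauge transform of $U(c_k)$, $V(c_k)$. By Remark \ref{flat} and \eqref{eom},
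\begin{gather*}
A^k_\eta-B^k_\xi+[A^k,B^k]=(\chi^k)^{-1}F(c_k)\chi^k=0,\\
[\bar W^k,A^k]=(\chi^k)^{-1}\big(W^k_\xi+[W^k,U(c_k)]\big)\chi^k=0 .
\end{gather*}
By \eqref{shift} and \eqref{mult}, the left hand side of \eqref{closure} is therefore
\[
\sum_k\tr\big\{\bar W^k(B^k_\xi-A^k_\eta)\big\}=\sum_k\tr\big\{\bar W^k[A^k,B^k]\big\}=\sum_k\tr\big\{[\bar W^k,A^k]B^k\big\}=0 .
\]

\end{document}
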